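\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=16cm,totalheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dr}{\partial}
\newcommand{\Kt}{\tilde K}
\newcommand{\Ct}{\tilde C}
\newcommand{\area}{\operatorname{Area}}

\begin{document}

\title{Renormalized volume, convex core volume and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schlenker's comparison between the renormalized volume of a quasifuchsian manifold and the volume of its convex core, including the case of equality. The two bounds come from a single inclusion between large neighborhoods of convex subsets, which is a form of the triangle inequality. No variational formula is needed.
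\end{abstract}

\maketitle

\section{Results}

\subsection{Notations}

Let $M=H^3/\Gamma$ be a quasifuchsian manifold homeomorphic to $S\times\mathbb R$, with $S$ closed of genus $g\geq 2$. We write $\Lambda$ for the limit set, $\Omega$ for the domain of discontinuity and $\dr M=\Omega/\Gamma$, and we set $|\chi|=|\chi(\dr M)|=4(g-1)$. Conformal metrics are written as length elements, and $\rho$ is the Poincar\'e metric of $\dr M$. The convex core $C$ has volume $V_C$, and $L_m(l)$ is the length of the bending lamination $l$ for the induced metric $m$ on $\dr C$.

A subset of $M$ is \emph{convex} if it is nonempty and its preimage in $H^3$ is convex. The renormalized volume is defined and normalized as in \cite{S}. There is a foliation of a neighborhood of infinity by smooth equidistant surfaces $(S_r)_{r\geq r_0}$, each bounding a compact convex subset $N_r$, whose induced metrics $I_r$ satisfy $2e^{-2r}I_r\to\rho^2$ (see \cite{Ep,KS}). Here $S_r$ is identified with $\dr M$ along the normal rays. Then, for any $r\geq r_0$,
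\begin{equation}\label{eq:VR}
V_R=V(N_r)-\frac14\int_{S_r}H\,da-\pi r|\chi|~,
\end{equation}
where $H$ is the sum of the principal curvatures.

\subsection{The comparison theorem}

Our purpose is to prove the main result of \cite{S}, Theorem 1.1 of the revised version.

\begin{theorem}[Schlenker]\label{tm:main}
With $C_g=4\pi(g-1)\log 2$, we have
$$ V_R\leq V_C-\frac14L_m(l)+\frac{\pi\log 2}{2}|\chi|\leq V_R+C_g~. $$
The first inequality is an equality if and only if $M$ is Fuchsian.
\end{theorem}

The idea is as follows. A compact convex subset $K$ determines a conformal metric $\sigma_K$ on $\dr M$. If $\sigma_{K'}=e^\phi\sigma_K$, the $s$-neighborhood of $K'$ is contained in the region obtained from $K$ by following each normal ray for a time $s+\phi$. The volumes of these two regions have the same divergent terms as $s\to\infty$, so the inclusion gives an inequality between their constant terms. Taking $(K,K')=(C,N_r)$ gives the first inequality of the theorem, and taking $(K,K')=(N_r,C)$ gives the second.

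\subsection{Relation with earlier proofs}

The proof in \cite{S} and its refinements by Bridgeman and Canary \cite{BC} and by Bridgeman, Brock and Bromberg \cite{BBB} rest on the monotonicity of the $W$-volume among non-positively curved metrics at infinity. Monotonicity is obtained by interpolating between two surfaces and integrating a Schl\"afli-type formula. It also follows from the Polyakov formula, see \cite{GMS,BB}. It must then be applied to the Thurston metric, which is not smooth, and this calls for results on the regularity and the curvature of that metric. The argument below uses none of these steps, nor the maximality of $W$ at the hyperbolic metric, nor an a priori bound on $L_m(l)$.

Several ingredients are borrowed. The metric $\sigma_K$ comes from Epstein's envelopes of horospheres \cite{Ep}. Lemma \ref{lm:steiner} is a form of the local Steiner formula (see \cite{Ko}), written in the variables at infinity of Krasnov and Schlenker \cite{KS}, who identified $W$ as the constant term in the growth of the volume. Passing through the Thurston metric is the idea of \cite{S}. The estimate in Lemma \ref{lm:koebe} is known \cite{An,HMM}, and \cite{BC} uses it to reach the same constant $C_g$. Large parallel sets were used by Nat\'ario \cite{Na}, together with the isoperimetric inequality, to prove a Minkowski inequality in $H^3$. The contribution of this note is the direct proof of Proposition \ref{pr:compare}, which applies to the convex core as it stands.

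Apart from textbook facts, we quote only the formula \eqref{eq:area} for the area of the Thurston metric.

\section{Metrics at infinity}

\subsection{Normal rays}

For $x\in H^3$, let $v_x$ be the visual metric on $\dr_\infty H^3$, that is, the round metric of the unit sphere of $T_xH^3$. In the upper half-space model, if $x$ has height $y$, then $v_x(\infty)=2y$ in the coordinate $1/z$. Since $\log y$ is $1$-Lipschitz, we have for every $z\in\dr_\infty H^3$
\begin{equation}\label{eq:triangle}
v_x(z)\leq e^{d(x,p)}v_p(z)~,
\end{equation}
with equality when $x$ lies on the ray from $p$ to $z$.

Let $K\subset M$ be compact and convex. We write $K_s$ for its closed $s$-neighborhood and $\Kt$ for its preimage in $H^3$, which accumulates exactly on $\Lambda$. For $z\in\Omega$, set
$$ \sigma_K(z)=\max_{p\in\Kt}v_p(z)~. $$
To see what this means, place $z$ at $\infty$. As $\Kt$ does not accumulate at $z$, it has a highest point. By convexity, $p\in\Kt$ is a highest point if and only if $\Kt$ lies under the hemisphere with summit $p$. This says that the vertical ray from $p$ is \emph{normal} to $\Kt$: its points have $p$ as their nearest point in $\Kt$. It also shows that $p$ is unique.

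So exactly one unit speed normal ray $\gamma_z$ ends at each $z\in\Omega$. Conversely, each point outside $\Kt$ lies on exactly one normal ray, and this ray ends in $\Omega$, because a plane separates its endpoint from $\Kt$. The map $(z,t)\mapsto\gamma_z(t)$ therefore descends to a bijection from $\dr M\times(0,\infty)$ to $M\setminus K$, and $t$ is the distance to $K$. We call $(z,t)$ the \emph{normal coordinates} of $K$.

Applying \eqref{eq:triangle} to the point $p\in\Kt$ nearest to $x$ gives, for all $x\in H^3$ and $z\in\Omega$,
\begin{equation}\label{eq:support}
v_x(z)\leq e^{d(x,\Kt)}\sigma_K(z)~,\qquad\text{with equality if $x$ lies on $\gamma_z$.}
\end{equation}
The map $\gamma_z(1)\mapsto z$ induces a continuous bijection from the compact set $\dr K_1$ to $\dr M$, hence a homeomorphism. By \eqref{eq:support}, $\sigma_K$ is thus a continuous conformal metric on $\dr M$. We denote its area form by $da_K$.

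\subsection{The Thurston metric}

The Thurston metric $\tau$ is, at $z\in\Omega$, the infimum of the Poincar\'e metrics of the round disks $D$ with $z\in D\subset\Omega$. Its area is given by the classical formula
\begin{equation}\label{eq:area}
\area(\dr M,\tau)=2\pi|\chi|+L_m(l)~,
\end{equation}
see \cite[Section 4]{Du} or \cite[Lemma 2.9]{BBB}. When $l$ is a weighted multicurve, this just adds the area of $m$ to the areas of the flat cylinders inserted by grafting.

\begin{lemma}\label{lm:koebe}
We have $\sigma_C=\tau$ and $\rho\leq\tau\leq2\rho$. If $\tau=\rho$ at some point, then $M$ is Fuchsian, and in that case $\tau=\rho$ everywhere.
\end{lemma}

\begin{proof}
Place the point under consideration at $\infty$ and use the coordinate $1/z$. Let $R$ be the least radius of a closed disk containing $\Lambda$, so that $\tau(\infty)=2R$. Let $Y$ be the maximal height of the convex hull $\Ct$ of $\Lambda$, so that $\sigma_C(\infty)=2Y$. The hull lies under a hemisphere of radius $R$, so $Y\leq R$. It also lies under the hemisphere whose summit is its highest point, so $R\leq Y$.

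Let $f(\zeta)=a\zeta+a_0+O(1/\zeta)$, with $a>0$, map $\{|\zeta|>1\}$ conformally onto the component $\Omega_0$ of $\Omega$ containing $\infty$. Then $\rho(\infty)=2a$. The Schwarz lemma gives $a\leq R$, with equality exactly when $\Omega_0$ is a round disk, that is, when $M$ is Fuchsian. For $w\in\Lambda$, the function
$$ \frac a{f(1/\zeta)-w}=\zeta+\frac{w-a_0}{a}\zeta^2+\cdots $$
is univalent in the unit disk. Bieberbach's bound on the second coefficient gives $|w-a_0|\leq2a$, so $R\leq2a$.
\end{proof}

\section{The volume around a convex subset}

\subsection{The volume form}

We write $E$ for the identity operator.

\begin{lemma}\label{lm:steiner}
Let $K\subset M$ be compact and convex. There are measurable functions $b_1,b_2:\dr M\to[-1,1]$ such that the volume form of $M\setminus K$ is, in normal coordinates,
\begin{equation}\label{eq:steiner}
\frac14(e^t+b_1e^{-t})(e^t+b_2e^{-t})\,dt\,da_K~.
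\end{equation}
Moreover:
\begin{enumerate}
\item if $K$ has smooth boundary, with induced metric $I$, shape operator $B$ and principal curvatures $k_1,k_2$, then $\sigma_K^2=I((E+B)\cdot,(E+B)\cdot)$ and $b_i=(1-k_i)/(1+k_i)$;
\item if $K=C$, then $b_1=1$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\epsilon=0$ in case (1), and any $\epsilon>0$ otherwise. Let $\Sigma=\dr\Kt_\epsilon$, with outer unit normal $\nu$. The nearest point projection to $\Kt$ is $1$-Lipschitz, so the distance to $\Kt$ has a locally Lipschitz unit gradient outside $\Kt$. Hence $\Sigma$ is $C^{1,1}$, and its shape operator $B=d\nu$ exists and is symmetric almost everywhere. Let $0\leq k_1\leq k_2$ be the eigenvalues of $B$.

In the hyperboloid model, the normal ray through $x\in\Sigma$ and its endpoint are
$$ \gamma_z(t)=\cosh(t-\epsilon)\,x+\sinh(t-\epsilon)\,\nu(x)~,\qquad z=[x+\nu(x)]~. $$
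The differential of $x\mapsto\gamma_z(t)$ is $\cosh(t-\epsilon)E+\sinh(t-\epsilon)B$, and its image is orthogonal to the ray. The differential of $x\mapsto z$ is $E+B$, if lengths at $z$ are measured with $v_x(z)=e^\epsilon\sigma_K(z)$. Both $(x,t)\mapsto\gamma_z(t)$ and $x\mapsto z$ are locally Lipschitz bijections, so the change of variables formula applies to them. The density of the volume with respect to $dt\,da_K$ is the quotient of their Jacobians:
$$ \prod_{i=1}^2\frac{\cosh(t-\epsilon)+k_i\sinh(t-\epsilon)}{e^{-\epsilon}(1+k_i)}=\prod_{i=1}^2\frac{e^t+b_ie^{-t}}2~,\qquad b_i=e^{2\epsilon}\,\frac{1-k_i}{1+k_i}~. $$
For $\epsilon=0$ this proves \eqref{eq:steiner} and (1).

Now let $\epsilon>0$, and let $p\in\Kt$ be the point nearest to $x$. The set $\Kt_\epsilon$ contains the ball of radius $\epsilon$ about $p$, and it lies in the $\epsilon$-neighborhood of the supporting half-space at $p$ orthogonal to $\gamma_z$. The three boundaries touch at $x$. Therefore $\tanh\epsilon\leq k_i\leq\coth\epsilon$, which is equivalent to $|b_i|\leq1$.

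Finally let $K=C$. In the Klein model $p$ is a nontrivial convex combination of points of $\Lambda$, so it is interior to a segment contained in $\Ct$. The tube of radius $\epsilon$ about this segment lies in $\Ct_\epsilon$ and touches $\Sigma$ at $x$. Its principal curvatures there are $\tanh\epsilon$ and $\coth\epsilon$. So $k_1\leq\tanh\epsilon$, which forces $b_1=1$.
\end{proof}

\begin{defi}\label{df:W}
With the notations of Lemma \ref{lm:steiner}, we define a signed measure $\mu_K$ on $\dr M$ and a number $W(K)$ by
$$ d\mu_K=\frac{b_1+b_2}2\,da_K~,\qquad W(K)=V(K)-\frac18\int_{\dr M}(1-b_1b_2)\,da_K~. $$
\end{defi}

For $\phi:\dr M\to\mathbb R$ continuous and $s$ large, let $K_{s+\phi}$ be the union of $K$ and of the points whose normal coordinates satisfy $t\leq s+\phi(z)$. Integrating \eqref{eq:steiner} in $t$ from $0$ to $s+\phi(z)$ gives
\begin{equation}\label{eq:growth}
V(K_{s+\phi})=\frac{e^{2s}}8\int_{\dr M}e^{2\phi}\,da_K+\frac12\int_{\dr M}(s+\phi)\,d\mu_K+W(K)+O(e^{-2s})~.
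\end{equation}

\subsection{Comparing two convex subsets}

The next statement is the main step.

\begin{prop}\label{pr:compare}
Let $K,K'\subset M$ be compact and convex, and write $\sigma_{K'}=e^\phi\sigma_K$. Then $\mu_K$ and $\mu_{K'}$ have the same total mass, and
$$ W(K')-W(K)\leq\frac12\int_{\dr M}\phi\,d\mu_K~. $$
\end{prop}

\begin{proof}
Let $x\in H^3\setminus\Kt$ have normal coordinates $(z,t)$ with respect to $K$. Using \eqref{eq:support} first for $K$ and then for $K'$, we get
$$ e^t\sigma_K(z)=v_x(z)\leq e^{d(x,\Kt')}\sigma_{K'}(z)~, $$
that is, $t\leq d(x,\Kt')+\phi(z)$. Hence
$$ K'_s\subset K_{s+\phi}~. $$
Compute both volumes with \eqref{eq:growth}. The terms in $e^{2s}$ cancel because $da_{K'}=e^{2\phi}da_K$, and there remains
$$ \frac s2\,\mu_{K'}(\dr M)+W(K')\leq\frac s2\,\mu_K(\dr M)+\frac12\int_{\dr M}\phi\,d\mu_K+W(K)+O(e^{-2s})~. $$
Letting $s\to\infty$ shows that $\mu_{K'}(\dr M)\leq\mu_K(\dr M)$, and by symmetry the two masses are equal. The terms linear in $s$ then cancel too, and the inequality follows.
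\end{proof}

\section{Proof of Theorem \ref{tm:main}}

\subsection{The convex subset bounded by a leaf}

Fix $r\geq r_0$, and set $N=N_r$ and $c=r+\frac12\log2$. Let $I$, $da$ and $B$ be the induced metric, the area form and the shape operator of $S_r$. Point (1) of Lemma \ref{lm:steiner} gives $da_N=(1+k_1)(1+k_2)\,da$, and then
$$ (1-b_1b_2)\,da_N=2H\,da~,\qquad d\mu_N=(1-\det B)\,da~. $$
By the first identity, \eqref{eq:VR} reads $V_R=W(N)-\pi r|\chi|$.

The induced metric of $S_{r+t}$ is $I_{r+t}=I(A_t\cdot,A_t\cdot)$, where $A_t=\cosh t\,E+\sinh t\,B$. So $4e^{-2t}I_{r+t}$ converges smoothly to $\sigma_N^2$, and the normalization of the foliation means that $\sigma_N=e^c\rho$. The shape operator of $S_{r+t}$ is $A_t^{-1}A_t'$. By the Gauss equation, the curvature form of $I_{r+t}$ is therefore
$$ (\det A_t'-\det A_t)\,da=(\det B-1)\,da=-d\mu_N $$
for every $t$. Curvature forms are unchanged by scaling, so this is also the curvature form of $\rho$, which is $-da_\rho$. To sum up,
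\begin{equation}\label{eq:N}
\sigma_N=e^c\rho~,\qquad d\mu_N=da_\rho~,\qquad W(N)-\pi c|\chi|=V_R-\frac{\pi\log2}2|\chi|~.
\end{equation}

\subsection{The convex core}

By Proposition \ref{pr:compare} and \eqref{eq:N}, the total mass of $\mu_C$ is $2\pi|\chi|$. Since $b_1=1$ and $b_2\geq-1$ for $C$, the measure $\mu_C$ is non-negative, and $(1-b_1b_2)\,da_C=2(da_C-d\mu_C)$. As $\sigma_C=\tau$, formula \eqref{eq:area} gives
\begin{equation}\label{eq:C}
W(C)=V_C-\frac14\big(\area(\dr M,\tau)-2\pi|\chi|\big)=V_C-\frac14L_m(l)~.
\end{equation}

\subsection{The two bounds}

Write $\tau=e^u\rho$, so that $\sigma_C=e^{u-c}\sigma_N$. Proposition \ref{pr:compare}, applied to $(C,N)$ and to $(N,C)$, gives
$$ \frac12\int_{\dr M}(u-c)\,d\mu_C\leq W(C)-W(N)\leq\frac12\int_{\dr M}(u-c)\,da_\rho~. $$
Both measures have mass $2\pi|\chi|$. Adding $\pi c|\chi|$ and using \eqref{eq:N} and \eqref{eq:C}, we obtain
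\begin{equation}\label{eq:final}
\frac12\int_{\dr M}u\,d\mu_C\leq V_C-\frac14L_m(l)+\frac{\pi\log2}2|\chi|-V_R\leq\frac12\int_{\dr M}u\,da_\rho~.
\end{equation}
Lemma \ref{lm:koebe} says that $0\leq u\leq\log2$. So the left-hand side is non-negative, and the right-hand side is at most $\pi|\chi|\log2=C_g$. This proves the two inequalities.

If $M$ is Fuchsian, then $u=0$ and the middle term of \eqref{eq:final} vanishes. Otherwise $u>0$ everywhere by Lemma \ref{lm:koebe}. Since $\mu_C$ is non-negative and nonzero, the middle term is then positive. This completes the proof of Theorem \ref{tm:main}. \qed

\begin{remark}
Formula \eqref{eq:area} can be written $L_m(l)=\int(e^{2u}-1)\,da_\rho$. Since $2u\leq e^{2u}-1\leq3$, the right-hand side of \eqref{eq:final} is at most $L_m(l)/4$, and $L_m(l)\leq6\pi|\chi|$. For quasifuchsian manifolds this recovers the refinement in \cite[Theorem 3.7]{BBB} and the bound on the bending in \cite{BC}.
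\end{remark}

\begin{remark}
For smooth metrics, the Polyakov formula in the form of \cite{BB} states that $W(K')-W(K)=\frac14\int\phi\,(d\mu_K+d\mu_{K'})$. This is the average of the upper and lower bounds given by Proposition \ref{pr:compare}, which in the smooth case can also be deduced from it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} C. G. Anderson, \emph{Projective structures on Riemann surfaces and developing maps to $\mathbb H^3$ and $\mathbb CP^n$}, Ph.D. thesis, University of California, Berkeley, 1998.

\bibitem{BBB} M. Bridgeman, J. Brock and K. Bromberg, Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume, \emph{Duke Math. J.} 168 (2019), 867--896. arXiv:1704.06021.

\bibitem{BB} M. Bridgeman and K. Bromberg, Epstein surfaces, $W$-volume, and the Osgood--Stowe differential, arXiv:2402.15065.

\bibitem{BC} M. Bridgeman and R. D. Canary, Renormalized volume and the volume of the convex core, \emph{Ann. Inst. Fourier} 67 (2017), 2083--2098.

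\bibitem{Du} D. Dumas, Complex projective structures, in \emph{Handbook of Teichm\"uller theory, Vol. II}, Eur. Math. Soc., Z\"urich, 2009, 455--508.

\bibitem{Ep} C. L. Epstein, Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, Princeton, 1984.

\bibitem{GMS} C. Guillarmou, S. Moroianu and J.-M. Schlenker, The renormalized volume and uniformization of conformal structures, \emph{J. Inst. Math. Jussieu} 17 (2018), 853--912.

\bibitem{HMM} D. Herron, W. Ma and D. Minda, Estimates for conformal metric ratios, \emph{Comput. Methods Funct. Theory} 5 (2005), 323--345.

\bibitem{Ko} P. Kohlmann, Curvature measures and Steiner formulae in space forms, \emph{Geom. Dedicata} 40 (1991), 191--211.

\bibitem{KS} K. Krasnov and J.-M. Schlenker, On the renormalized volume of hyperbolic 3-manifolds, \emph{Comm. Math. Phys.} 279 (2008), 637--668.

\bibitem{Na} J. Nat\'ario, A Minkowski-type inequality for convex surfaces in the hyperbolic 3-space, \emph{Differential Geom. Appl.} 41 (2015), 102--109.

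\bibitem{S} J.-M. Schlenker, The renormalized volume and the volume of the convex core of quasifuchsian manifolds, \emph{Math. Res. Lett.} 20 (2013), 773--786. Revised version, arXiv:1109.6663.

\end{thebibliography}

\end{document}
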